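\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\inv}{^{-1}}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}


\title{On zero sets and extensions of arc-analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-coherent real analytic set may have no global analytic equation, and a subanalytic
set may have no local one. We show that arc-analytic functions do not have these defects.
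A closed subanalytic subset of a real analytic manifold is the zero set of a continuous
arc-analytic function if and only if it is arc-symmetric, and in this case every
arc-analytic function on it extends to the ambient manifold. The proof uses a non-proper
modification of the manifold to which all analytic arcs not contained in the set can be
lifted. For sets described by finitely many global analytic functions the extension
preserves subanalyticity. In general this is impossible, already for a germ of a surface
in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction.}

Consider a subset $X$ of a real analytic manifold $M$. By an \emph{arc} we mean an
analytic map $\gamma$ from an open interval to $M$. Following Kurdyka \cite{K88}, we say
that $f:X\to\R$ is \emph{arc-analytic} if $f\circ\gamma$ is analytic for all arcs
$\gamma$ contained in $X$, and that $X$ is \emph{arc-symmetric} if it contains each arc
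$\gamma$ for which $\gamma\inv(X)$ has an interior point. The zeros of an arc-analytic
function on $M$ form an arc-symmetric set. For semialgebraic sets the converse was
conjectured by Kurdyka. It was proved by Adamus and Seyedinejad, who also obtained an
extension theorem.

\begin{thm}[\cite{AS1}, \cite{AS2}]\label{AS}
Let $X\subset\R^n$ be semialgebraic and arc-symmetric. Then $X$ is the zero set of a
semialgebraic arc-analytic function on $\R^n$, and every semialgebraic arc-analytic
function on $X$ is the restriction of such a function on $\R^n$.
\end{thm}

This paper concerns the same two problems for subanalytic sets. Adamus \cite{A1} found
arc-analytic equations for the C-semianalytic arc-symmetric subsets of a compact manifold.
For Nash subanalytic arc-symmetric sets he obtained local equations, and a global
continuous equation that is arc-analytic off a normal crossings divisor. Then he showed in
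\cite{A2} that an equation that is both arc-analytic and \emph{subanalytic} need not
exist. These results leave undecided whether a subanalytic arc-symmetric set has an
arc-analytic equation at all. To our knowledge this was unknown even for real analytic
subsets of $\R^3$. We solve this problem, and the extension problem, for all closed
subanalytic sets.

\begin{thm}\label{main}
Let $X$ be a closed subanalytic subset of a real analytic manifold $M$. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ is arc-symmetric.
\item[(ii)] $X$ is the zero set of a continuous arc-analytic function on $M$ that is
analytic on $M\setminus X$.
\item[(iii)] Every arc-analytic $f:X\to\R$ extends to an arc-analytic $F:M\to\R$.
\end{enumerate}
In {\rm (iii)}, if $f$ is continuous then $F$ can be taken continuous. If $f$ is
subanalytic then $F$ can be taken continuous on $M$ and analytic on $M\setminus X$.
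\end{thm}

In (iii) nothing is assumed about $f$ besides arc-analyticity, which does not even imply
continuity \cite{BMP}.

The proofs in \cite{AS1}, \cite{AS2}, \cite{A1} resolve the singularities of an algebraic
or analytic set that contains $X$ and has the same dimension. For a subanalytic $X$ there
may be no such set, even locally. We use the following substitute, proved in section
\ref{secmodel}.

\begin{thm}\label{model}
Let $X\subset M$ be closed, nowhere dense, subanalytic and arc-symmetric, and let $\St$ be
a subanalytic stratification of $M$ compatible with $X$. Then there are a real analytic
manifold $\wM$ and an analytic map $\pi:\wM\to M$, locally on $\wM$ a finite composite of
local blowings-up with smooth centers, such that:
\begin{enumerate}
\item $\pi$ is an isomorphism over $M\setminus X$;
\item $\pi\inv(X)$ is the zero set of an invertible sheaf of ideals $\I$, whose stalk at
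$a\in\pi\inv(X)$ is generated by the ideal of the stratum containing $\pi(a)$;
\item every arc in $M$ that is not contained in $X$ lifts to an arc in $\wM$.
\end{enumerate}
\end{thm}

The map $\pi$ is in general not proper, and (3) takes the place of properness. Infinite
sequences of blowings-up were used in \cite{BMP} and \cite{K94} to produce examples of
non-subanalytic arc-analytic functions. Our construction develops that idea. It is also
akin to N\'eron's smoothening process \cite[Chapter 3]{BLR}.

\subsection{Subanalytic extensions}
A subset of $M$ is \emph{global semianalytic} if it is a finite union of sets
$\{g_0=0,\,g_1>0,\dots,g_s>0\}$ with all $g_i$ analytic on $M$. For $M$ compact these are
the C-semianalytic sets considered in \cite{A1}. For such sets one can extend without
leaving the subanalytic category.

\begin{thm}\label{global}
Let $X\subset M$ be closed, global semianalytic and arc-symmetric. Then every arc-analytic
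$f:X\to\R$ extends to an arc-analytic $F:M\to\R$. If $f$ is continuous, resp. subanalytic,
then $F$ can be taken continuous, resp. subanalytic.
\end{thm}

The main difficulty is present already when $X$ is a submanifold. If $r$ is a tubular
retraction, the singularities of $f\circ r$ run out to the boundary of the tube and cannot
be cut off. In section \ref{secext} we replace $r$ by a multivalued retraction, obtained
from immersion theory, and sum over its branches. Theorem \ref{main} is deduced from
Theorems \ref{model} and \ref{global} in section \ref{secmain}.

We do not know whether subanalytic extensions exist whenever $X$ is the zero set of a
subanalytic arc-analytic function.

\subsection{Examples}

\begin{example}
Let $a(z)=\exp\frac1{z^2-1}$ for $|z|<1$ and $a(z)=0$ otherwise. Cartan \cite{Ca} observed
that $\{z(x^2+y^2)=x^3a(z)\}$ is a real analytic subset of $\R^3$ on which no nonzero
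analytic function on $\R^3$ vanishes. Closed real analytic sets are subanalytic and
arc-symmetric. So by Theorem \ref{main} each of them, coherent or not, has a global
continuous arc-analytic equation, and each analytic function on it has a global continuous
arc-analytic extension.
\end{example}

\begin{example}\label{horn}
Let $X\subset\R^3$ be the image of the sphere $u^2+v^2+z^2=1$ by the map
$$
(u,v,z)\mapsto \bigl(z\sin u,\; z\sin(\sqrt2\,u)+vz^2,\; z\bigr).
$$
This is a compact subanalytic arc-symmetric surface, nonsingular away from the origin. We
check in section \ref{secexample} that \emph{every subanalytic arc-analytic germ at $0$
that vanishes on $X$ is identically zero}, and that $z\sqrt{1-(x/z)^2}$ is a subanalytic
arc-analytic function on $X$ with no subanalytic arc-analytic extension to a neighborhood
of $0$.

Thus the functions of Theorem \ref{main} cannot be required to be subanalytic. For
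equations this was first shown in \cite{A2}, globally in dimension $4$ and locally in
dimension $9$. Dimension $3$ is the least possible, since a closed nowhere dense
subanalytic arc-symmetric subset of a surface is a coherent analytic set.
\end{example}

\section{Formal arcs and stratifications.}\label{sectools}

Manifolds are real analytic, Hausdorff, second countable and of pure dimension. We use the
following classical facts, see \cite{Ca}, \cite{Gr}, \cite{WB}. A manifold admits a closed
analytic embedding in some $\R^N$. Coherent sheaves on it have trivial $H^1$ (Theorem B),
so analytic functions extend from closed submanifolds. The zero set of a coherent sheaf of
ideals is \emph{C-analytic}, that is, it is the zero set of one global analytic function.
Analytic maps to $\R^p$ are dense among the continuous, resp. $C^1$, maps for the strong
Whitney $C^0$, resp. $C^1$, topology.

We call a function on $X\subset M$ \emph{subanalytic} if its graph is subanalytic in
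$M\times\mathbb P^1(\R)$. By curve selection, a subanalytic arc-analytic function is
continuous. Stratifications are locally finite and their strata are connected subanalytic
analytic submanifolds. Given finitely many subanalytic subsets of $M$ and finitely many
analytic maps defined on $M$, there is a Whitney stratification compatible with the sets
such that each map has constant rank on each stratum. For subanalytic geometry we refer to
\cite{BM88} and \cite{DM}.

\begin{rem}\label{basic}
Let $X\subset M$ be closed, subanalytic and arc-symmetric. If an arc $\gamma$ is not
contained in $X$ then $\gamma\inv(X)$ is subanalytic with empty interior, hence discrete.
If a coordinate ball contains an interior point of $X$, then the segments through this
point show that the ball lies in $X$. So the interior of $X$ is a union of connected
components of $M$.
\end{rem}

The two lemmas of this section do not involve arc-symmetry. The first one will allow us to
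apply it to formal arcs.

\begin{lem}\label{formal}
Let $X$ be a closed subanalytic subset of a neighborhood of $0\in\R^n$, let
$\beta\in (t\R[[t]])^n$, and denote by $\beta_m$ the sum of the terms of $\beta$ of degree
$<m$. Suppose that for every $m$
$$
\dist(\beta_m(t),X)=O(t^m),\qquad t\to0^+ .
$$
Then for every $N$ there is $\eta\in\R\{t\}^n$ such that $\eta\equiv\beta \bmod t^N$ and
$\eta(t)\in X$ for small $t\ge0$.
\end{lem}

\begin{proof}
We may take $X$ compact. By the uniformization theorem \cite[Theorem 0.1]{BM88}, $X$ is a
finite union of sets $\varphi([-1,1]^k)$, where $\varphi$ is an analytic map from a
neighborhood of the cube into $X$.

Let $\mathcal P=\bigcup_q\R(\!(t^{1/q})\!)$ be the field of formal Puiseux series, with
$t$ positive and infinitesimal. Restricted analytic functions act on $\mathcal P$ by
substitution in their Taylor series, and by \cite[\S2]{DMM} this makes $\mathcal P$ an
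elementary extension of $\R_{\rm an}$. The function $\dist(\cdot,X)$ is definable and
$1$-Lipschitz. The hypothesis therefore gives, in $\mathcal P$, the inequalities
$\dist(\beta,X)\le C_mt^m$ with $C_m\in\R$. Hence $\dist(\beta,X)=0$. Since $X$ is closed,
$\beta=\varphi(\xi)$ for one of the maps $\varphi$, some $q$, and some
$\xi\in\R[[t^{1/q}]]^k$ with constant term $\xi_0\in[-1,1]^k$. Write
$$
\xi=\xi_0+\sum_{r=1}^{q}t^{r/q}(c_r+z_r(t)),\qquad c_r\in\R^k,\quad z_r\in(t\R[[t]])^k .
$$
With new variables $s$ and $Z=(Z_1,\dots,Z_q)$ we have
$$
\varphi\Bigl(\xi_0+\sum_{r=1}^q s^r(c_r+Z_r)\Bigr)=\sum_{r=0}^{q-1}s^r\,\Phi_r(s^q,Z),
\qquad \Phi_r\in\R\{t,Z\}^n .
$$
Thus $\Phi_0(t,z(t))=\beta(t)$, and $\Phi_r(t,z(t))=0$ for $0<r<q$. By Artin's
approximation theorem \cite{Ar} the latter equations have a convergent solution
$\tilde z\equiv z\bmod t^N$, $\tilde z(0)=0$. Put $\eta(t)=\Phi_0(t,\tilde z(t))$. Then
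$\eta\equiv\beta\bmod t^N$, and for small $s$ the point $\eta(s^q)$ is a value of
$\varphi$, so it lies in $X$.
\end{proof}

\begin{lem}\label{slide}
Let $X\subset M$ be closed and subanalytic and let $E\subset M$ be a closed nonsingular
hypersurface. Let $T\subset X\cap E$ be a stratum of a Whitney stratification compatible
with $X$ and $E$, and let $e$ be a reduced equation of $E$ at $p\in T$. Let
$\ell:(M,p)\to(\R^d,0)$ be an analytic germ whose restriction to $T$ is a submersion.
Suppose that $p$ is in the closure of $X\cap\{\varepsilon e>0\}$, where
$\varepsilon=\pm1$. Then for every small neighborhood $V$ of $p$ there is $\delta>0$ such
that
$$
(\ell,e)(X\cap V)\supset\{(u,s)\in\R^d\times\R;\ |u|<\delta,\ 0\le\varepsilon s<\delta\}.
$$
\end{lem}

\begin{proof}
After adding components to $\ell$ we may suppose that $d=\dim T$. By Thom's first isotopy
lemma \cite{Ma} the stratification is trivial over $\R^d$ near $p$. That is, there are a
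neighborhood $V'\subset V$ of $p$, a closed ball $B$ centered at $0\in\R^d$, and a
homeomorphism
$$
h:B\times V'_0\to V',\qquad V'_0=V'\cap\ell\inv(0),
$$
such that $\ell(h(u,y))=u$, $h(0,y)=y$, and each $h(B\times\{y\})$ lies in one stratum. In
particular the sign of $e$ is constant on $h(B\times\{y\})$. It follows that $p$ is in the
closure of $V'_0\cap X\cap\{\varepsilon e>0\}$. Curve selection gives a path
$c:[0,1]\to V'_0\cap X$ with $c(0)=p$ and $\varepsilon e(c(1))>0$. For $u\in B$ the path
$h(u,c(\cdot))$ lies in $X\cap V\cap\ell\inv(u)$. Along it $\varepsilon e$ goes from $0$
to a value that is bounded below by a positive constant independent of $u$. The
intermediate value theorem completes the proof.
\end{proof}

\section{An arc not contained in $X$ is separated from $X$ by blowing up strata.}
\label{secmodel}

In this section $X$ and $\St$ are as in Theorem \ref{model}. We define inductively a
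countable rooted tree. To each vertex $\alpha$ we attach a manifold $M_\alpha$, closed
subanalytic subsets $X_\alpha$, $E_\alpha$ of $M_\alpha$, and a stratification
$\St_\alpha$ compatible with them. At the root these are $M$, $X$, $M$ and $\St$.

The successors $\alpha T$ of $\alpha$ are indexed by the strata $T\in\St_\alpha$ contained
in $X_\alpha\cap E_\alpha$. Such a $T$ is a closed submanifold of the open set
$M_\alpha\setminus\partial T$, where $\partial T=\overline T\setminus T$. We let
\begin{itemize}
\item $M_{\alpha T}$ be the blowing-up of $M_\alpha\setminus\partial T$ with center $T$;
\item $E_{\alpha T}$ be the inverse image of $T$, a closed nonsingular hypersurface;
\item $X_{\alpha T}$ be the closure of the inverse image of $X_\alpha\setminus T$;
\item $\St_{\alpha T}$ be a Whitney stratification of $M_{\alpha T}$, compatible with
$X_{\alpha T}$ and $E_{\alpha T}$, such that the maps from $M_{\alpha T}$ to all the
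preceding manifolds $M_\alpha,\dots,M$ have constant rank on each stratum.
\end{itemize}
If $T$ is a hypersurface then the blowing-up is the identity and $E_{\alpha T}=T$. All the
sets $X_\alpha$, and hence all the centers, lie over $X$.

Let $\gamma$ be a germ of an arc with $\gamma(0)\in X$ and $\gamma(t)\notin X$ for
$t\ne0$. It determines a branch of the tree, whose vertices we denote by $0,1,2,\dots$ We
start at the root with $\gamma_0=\gamma$. Suppose that the lift $\gamma_j$ of $\gamma$ to
$M_j$ is defined and that $p_j=\gamma_j(0)\in E_j$. If $p_j\notin X_j$ we stop. Otherwise
$p_j$ lies in a stratum $T_j\subset X_j\cap E_j$, and we pass to the corresponding
successor. As $\gamma_j$ is not contained in $T_j$, it lifts to an arc $\gamma_{j+1}$ in
$M_{j+1}$, and $\gamma_{j+1}(0)\in E_{j+1}$.

\begin{prop}\label{stop}
This process is finite.
\end{prop}

\begin{proof}
Suppose that $p_j\in X_j$ for all $j$. We shall see that the centers $T_j$ determine a
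formal parametrized manifold that contains $\gamma$ and has infinite contact with $X$.
Put $R_j=\Oo_{M_j,p_j}$, so that $R_j\subset R_{j+1}$, and let $R=\bigcup_jR_j$. Elements
of $R$ can be evaluated along $\gamma$ by means of the lifts $\gamma_j$.

\smallskip
\emph{Step 1. The equation of $E_j$ stabilizes.} For $j\ge1$ let $e_j\in R_j$ be a reduced
equation of $E_j$. The ideal of $T_j$ generates $e_{j+1}R_{j+1}$. Since $T_j\subset E_j$,
it follows that $e_{j+1}$ divides $e_j$ in $R_{j+1}$. The orders of the $e_j$ along
$\gamma$ are thus a non-increasing sequence of positive integers. When two consecutive
orders are equal, $e_j/e_{j+1}$ is a unit. So there is $j_0\ge1$ such that $e=e_{j_0}$ is
a reduced equation of $E_j$ at $p_j$ for all $j\ge j_0$.

\smallskip
\emph{Step 2. Expansion in powers of $e$.} For $j\ge k$ let $L_{k,j}$ be the image of the
tangent space of $T_j$ at $p_j$ in the tangent space of $M_k$ at $p_k$. Since $T_{j+1}$ is
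mapped into $T_j$, these spaces decrease with $j$. Denote by $L_k$ their eventual value.
The differential of $M_{k+1}\to M_k$ maps $L_{k+1}$ onto $L_k$. Increasing $j_0$, we may
therefore assume that $\dim L_k=d$ for all $k\ge j_0$. Choose
$\ell=(\ell_1,\dots,\ell_d)\in R_{j_0}^d$, vanishing at $p_{j_0}$, whose differential is
injective on $L_{j_0}$. Then it is injective on $L_k$ for all $k\ge j_0$. In particular
$\ell|_{T_k}$ is a submersion at $p_k$.

We claim that each $g\in R$ can be written in a unique way as
\begin{equation}\label{division}
g=a(\ell)+e\,g',\qquad a\in\R\{u\},\quad u=(u_1,\dots,u_d),\quad g'\in R .
\end{equation}
Let $g\in R_k$, $k\ge j_0$, and take $j>k$ with $L_{k,j}=L_k$. The map $T_j\to M_k$ has
constant rank $d$. So it sends the germ $(T_j,p_j)$ onto a germ of a submanifold with
tangent space $L_k$, on which $\ell$ is a system of coordinates. On this submanifold
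$g=a(\ell)$ for some $a\in\R\{u\}$. Then $g-a(\ell)$ vanishes on $(T_j,p_j)$, and so it is
divisible by $e$ in $R_{j+1}$. For uniqueness, suppose $a(\ell)+eg'=0$ in $R_j$,
$j\ge j_0$. Restriction to $T_j$ gives $a=0$, and then $g'=0$.

Iterating \eqref{division} we expand each element of $R$ uniquely in powers of $e$. This
defines a local homomorphism of $\R$-algebras
$$
\theta:R\to\R\{u\}[[s]],\qquad\theta(\ell)=u,\quad\theta(e)=s,
$$
with kernel $\bigcap_me^mR$. We identify a neighborhood of $p_0$ in $M$ with a
neighborhood of $0\in\R^n$ by means of coordinates $x\in R_0^n$. Let $A_m(u,s)$ be the sum
of the terms of $\theta(x)$ of degree $<m$ in $s$. It is an analytic germ, and
\begin{equation}\label{expansion}
x=A_m(\ell,e)+e^mr_m,\qquad r_m\in R^n .
\end{equation}

\smallskip
\emph{Step 3. Contact with $X$.} Call a sign $\varepsilon=\pm1$ \emph{admissible} if $p_j$
is in the closure of $X_j\cap\{\varepsilon e>0\}$ for infinitely many $j\ge j_0$. Since
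$X_j\setminus E_j$ is dense in $X_j$, at least one sign is admissible.

Let $\varepsilon$ be admissible, and let $(u(t),s(t))$ be an arc through the origin of
$\R^d\times\R$ with $\varepsilon s(t)>0$ for small $t>0$. Then for every $m$
\begin{equation}\label{contact}
\dist\bigl(A_m(u(t),s(t)),X\bigr)=O(t^m),\qquad t\to0^+ .
\end{equation}
Indeed, take one of the indices $j$ in the definition of admissibility, so large that
\eqref{expansion} holds, with $r_m$ bounded, on a neighborhood $V$ of $p_j$ in $M_j$. By
Lemma \ref{slide}, for small $t>0$ there is a point of $X_j\cap V$ at which
$(\ell,e)=(u(t),s(t))$. Its image in $M$ lies in $X$ and differs from $A_m(u(t),s(t))$ by
$O(|s(t)|^m)$.

\smallskip
\emph{Step 4. Both signs are admissible.} Here we use arc-symmetry. Let $\varepsilon$ be
admissible. Since $e_1$ has finite order along $\gamma$, we have $\theta(e_1)\neq0$.
Choose $c\in\R^d$ so that the local homomorphism
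$$
\lambda:R\to\R[[t]],\qquad\lambda(g)=\theta(g)(ct,\varepsilon t),
$$
satisfies $\lambda(e_1)\ne0$, and put $\nu=\ord\lambda(e_1)$. Then
$1\le\ord\lambda(e_i)\le\nu$ for all $i\ge1$.

The formal arc $\beta=\lambda(x)$ is congruent to $A_m(ct,\varepsilon t)$ modulo $t^m$. By
\eqref{contact} it satisfies the hypothesis of Lemma \ref{formal}. Fix $j\ge j_0$ and
$N>(j+2)\nu$. We obtain an arc $\eta\equiv\beta\bmod t^N$ with $\eta(t)\in X$ for small
$t\ge0$. As $X$ is arc-symmetric, $\eta(t)\in X$ for small $t<0$ as well.

We show by induction on $i\le j$ that $\eta$ lifts to a germ of an arc $\eta_i$ in $X_i$
with $\eta_i(0)=p_i$ and
\begin{equation}\label{congr}
g\circ\eta_i\equiv\lambda(g)\mod t^{N-i\nu}\qquad\text{for all }g\in R_i .
\end{equation}
Both sides are local homomorphisms in $g$, so it is enough to check \eqref{congr} on a
system of coordinates at $p_i$. In particular it holds for $i=0$. Suppose that it holds
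for some $i<j$. Choose coordinates $(v,w,y)$ centered at $p_i$, with $w$ a single
function, such that $T_i=\{w=0,\,y=0\}$ and $(v,w,y/w)$ are coordinates centered at
$p_{i+1}$. Then $w$ is a reduced equation of $E_{i+1}$, so by \eqref{congr}
$$
\ord(w\circ\eta_i)=\ord\lambda(w)\le\nu,\qquad
y\circ\eta_i\equiv\lambda(y/w)\,(w\circ\eta_i)\mod t^{N-i\nu}.
$$
Hence $(y\circ\eta_i)/(w\circ\eta_i)$ is analytic and congruent to $\lambda(y/w)$ modulo
$t^{N-(i+1)\nu}$. In particular it vanishes at $t=0$. This gives the lift $\eta_{i+1}$ and
\eqref{congr} for $i+1$. For small $t\neq0$ we have $\eta_i(t)\in X_i\setminus T_i$, so
$\eta_{i+1}$ lies in $X_{i+1}$.

For $i=j$ and $g=e$ we get $e(\eta_j(t))=\varepsilon t+O(t^2)$. Thus $e$ takes both signs
on $X_j$ in every neighborhood of $p_j$, and this holds for all $j\ge j_0$.

\smallskip
\emph{Step 5. Conclusion.} Let $(u(t),s(t))$ be the value of $(\ell,e)$ along $\gamma$.
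The function $s$ is not identically zero, so by Step 4 we may apply \eqref{contact}. By
\eqref{expansion}, $\gamma(t)=A_m(u(t),s(t))+O(t^m)$. Hence
$\dist(\gamma(t),X)=O(t^m)$ as $t\to0^+$, for every $m$. But this function is subanalytic
and positive for $t>0$, which contradicts the \L ojasiewicz inequality.
\end{proof}

\begin{rem}
Without arc-symmetry the proposition fails, even for arcs that meet $X$ only at $t=0$.
Take $X=(-\infty,0]\times\{0\}\subset\R^2$ and $\gamma(t)=(t^2,0)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{model}]
Put $U_\alpha=M_\alpha\setminus X_\alpha$ and
$E_\alpha^\circ=E_\alpha\setminus X_\alpha$. The blowing-up identifies
$M_{\alpha T}\setminus E_{\alpha T}$ with $M_\alpha\setminus\overline T$, and
$X_{\alpha T}\setminus E_{\alpha T}$ with $X_\alpha\setminus\overline T$. Since
$\overline T\subset X_\alpha$, we get an open embedding $U_\alpha\subset U_{\alpha T}$
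with complement $E_{\alpha T}^\circ$. Let $\wM$ be obtained by gluing all the $U_\alpha$
along these embeddings. As a set, $\wM$ is the disjoint union of the $E_\alpha^\circ$, the
root contributing $M\setminus X$. We have $U_{\alpha'}\cap U_{\alpha''}=U_\alpha$, where
$\alpha$ is the last common vertex of the branches leading to $\alpha'$ and $\alpha''$.
The tree is countable, so $\wM$ is second countable.

Let us check that $\wM$ is Hausdorff. Take distinct points $a'\in E_{\alpha'}^\circ$ and
$a''\in E_{\alpha''}^\circ$, and let $\alpha$ be as above. If $\alpha$ equals $\alpha'$ or
$\alpha''$, then both points lie in one of the Hausdorff open sets $U_{\alpha''}$,
$U_{\alpha'}$. Otherwise the two branches pass through different successors $\alpha T'$
and $\alpha T''$. Each center lies in the preceding exceptional hypersurface, so the
continuous map $U_{\alpha'}\cup U_{\alpha''}\to M_\alpha$ sends $a'$ into $T'$ and $a''$
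into $T''$. These images are distinct, and the inverse images of disjoint neighborhoods
separate $a'$ from $a''$.

The maps $U_\alpha\to M$ glue to an analytic map $\pi$ that satisfies (1). Suppose that
the branch leading to $\alpha$ begins with the stratum $T\in\St$. Then $\pi$ maps
$U_\alpha$ into $M\setminus\partial T$, and it maps $U_\alpha\cap\pi\inv(X)$ into $T$.
Define $\I$ on $U_\alpha$ as the ideal generated by the ideal of $T$. It is invertible,
because $\pi|_{U_\alpha}$ factors through the blowing-up of $T$. Charts that correspond to
different strata $T$ meet only in $M\setminus X$, where $\I$ is the unit ideal. This shows
(2).

An arc not contained in $X$ meets $X$ for a discrete set of values of the parameter. Near
each of them it lifts to some $U_\alpha$, by Proposition \ref{stop}. Elsewhere it has a
unique lift by (1). Together these lifts give (3).
\end{proof}

\section{Extension from global semianalytic sets.}\label{secext}

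We need the following form of the immersion theorem of Hirsch and Gromov, see \cite{Hi}
and \cite[Theorems 3.1.1 and 7.2.1]{EM}. \emph{Let $P$ be a parallelizable smooth manifold
of dimension $p$, let $K$ be a subcomplex of dimension $<p$ of a smooth triangulation of
$P$, and let $r:P\to\R^p$ be smooth. Then there is a smooth immersion $\iota_0$ of a
neighborhood of $K$ into $\R^p$ such that $|\iota_0-r|<1$.} Our use of it resembles
Kirby's use of an immersed punctured torus \cite{Ki}. The multivalued retraction mentioned
in the introduction is the correspondence $r\circ\iota\inv$ of the next lemma.

\begin{lem}\label{immersion}
Let $S$ be a closed nowhere dense subset of a manifold $X$. There are a manifold $W$ and
analytic maps $r:W\to X$, $s:X\to W$, $\iota:W\to\R^p$ such that $r\circ s$ is the
identity, $\iota$ is a local isomorphism, $\iota\circ s$ is a closed embedding, and the
restriction of $\iota$ to $r\inv(S)$ is proper.
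\end{lem}

\begin{proof}
Embed $X$ as a closed submanifold of $\R^{p-1}\times\{0\}\subset\R^p$, with
$p>2\dim X+1$. Let $\Sigma$ be the unit sphere bundle of the normal bundle of $X$ in
$\R^p$. The sum of its tangent bundle and a trivial line bundle is trivial. Hence
$P=\Sigma\times S^1$ is parallelizable, of dimension $p$. The projection
$r:P\to X\subset\R^p$ is a proper submersion onto $X$. The last basis vector of $\R^p$,
together with a point of $S^1$, gives an analytic section $s$. The set
$B=r\inv(S)\cup s(X)$ is closed and nowhere dense in $P$.

Triangulate $P$ so that the image by $r$ of each simplex has diameter $<1$. There are an
open neighborhood $O$ of the $(p-1)$-skeleton and an immersion $\iota_0:O\to\R^p$ with
$|\iota_0-r|<1$. For each $p$-simplex $\Delta$, the set $\Delta\setminus O$ is a compact
subset of the interior of $\Delta$. This interior also contains a small ball disjoint from
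$B$. So it has a compactly supported diffeomorphism that stretches the ball over
$\Delta\setminus O$. Together these give a diffeomorphism $h$ of $P$ that preserves each
simplex and satisfies $h(B)\subset O$.

On the open set $W=h\inv(O)\supset B$ the map $\iota=\iota_0\circ h$ is a smooth immersion
and $|\iota-r|<2$. This inequality implies that $\iota$ is proper on $B$. As $p>2\dim X$,
a small perturbation makes $\iota$ injective on $s(X)$, and then $\iota\circ s$ is a
closed embedding. Being an immersion, satisfying $|\iota-r|<2$, and restricting to a
closed embedding of $s(X)$ are open conditions in the strong $C^1$ topology. So $\iota$
can be taken analytic.
\end{proof}

\begin{prop}\label{smooth}
Let $X$ be a closed submanifold of $M$ and let $f:X\to\R$ be any function that is analytic
on a dense open subset of $X$. Then $f$ extends to a function $F:M\to\R$ that is locally
of the form
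\begin{equation}\label{form}
a_0+\sum_{i=1}^m a_i\cdot(f\circ\varphi_i),
\end{equation}
where the $a_i$ are analytic functions and the $\varphi_i$ are analytic maps into $X$.
\end{prop}

\begin{proof}
Apply Lemma \ref{immersion} to the set $S$ of points at which $f$ is not analytic, and put
$j=\iota\circ s$, $C=r\inv(S)$. The set $Z=\iota\inv(j(X))$ is a closed submanifold of $W$
of the same dimension as $X$, so $s(X)$ is open and closed in $Z$. By Theorem B there is
an analytic $g:W\to\R$ equal to $1$ on $s(X)$ and to $0$ on $Z\setminus s(X)$. The
function $f'=g\cdot(f\circ r)$ is analytic outside $C$.

Since $\iota$ is a local isomorphism and is proper on $C$, each point of $\R^p$ has an
open neighborhood $V$ with finitely many analytic sections $\tau_1,\dots,\tau_m:V\to W$ of
$\iota$, whose images are disjoint and cover $C\cap\iota\inv(V)$. Put
$G_V=\sum_if'\circ\tau_i$. For $w\in W$ denote by $\tau_w$ the inverse of the germ of
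$\iota$ at $w$. At every $y\in V$ we have, modulo analytic germs,
\begin{equation}\label{trace}
G_V\equiv\sum_{w\in C\cap\iota\inv(y)}f'\circ\tau_w .
\end{equation}
The right-hand side does not depend on $V$, so the differences $G_V-G_{V'}$ form an
analytic cocycle. By Theorem B there is $G:\R^p\to\R$ such that all $G-G_V$ are analytic.

Now take $y=j(x)$, $x\in X$, in \eqref{trace}. If $w\ne s(x)$ then $w\notin s(X)$, because
$j$ is injective. In this case $\tau_w\circ j$ takes values in $Z\setminus s(X)$, and
$f'\circ\tau_w\circ j=0$. If $w=s(x)$ then $f'\circ\tau_w\circ j=f$. This last term is
missing from the sum only if $x\notin S$, and then $f$ is analytic at $x$. Hence
$G\circ j-f$ is analytic on $X$. Extend it to an analytic function $b$ on $M$, and extend
$j$ to an analytic map $J:M\to\R^p$. Then $F=G\circ J-b$ has the required properties.
\end{proof}

\begin{rem}\label{smoothrem}
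In local coordinates an arc-analytic function is analytic in each variable separately. By
\cite{Si}, \cite{Bl}, a separately analytic function is analytic on a dense open set. So
Proposition \ref{smooth} applies to every arc-analytic $f$. By \eqref{form} the extension
$F$ is arc-analytic, and it is continuous, resp. subanalytic, if $f$ is.
\end{rem}

The passage from submanifolds to singular sets follows the pattern of \cite{AS2} and
\cite{A1}. A similar cut-off factor appears in \cite{KN}.

\begin{proof}[Proof of Theorem \ref{global}]
We argue by induction on the dimension $k$ of a C-analytic set $Z\supset X$, starting from
$Z=\emptyset$. The general case is $Z=M$.

Let $Z^*$ be the complexification of $Z$, a germ along $M$ of a complex analytic set of
dimension $k$, see \cite{WB}. Fix finitely many analytic functions $g_i$ that describe
$X$. Consider the union of the singular locus of $Z^*$, of its components of dimension
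$<k$, and of the zero sets of the $g_i$ on those components on which they do not vanish
identically. Its real part $Y\subset Z$ is C-analytic of dimension $<k$. The signs of the
$g_i$ are locally constant on the manifold $Z\setminus Y$, so $X\setminus Y$ is open in
$Z\setminus Y$.

The set $X\cap Y$ is global semianalytic and arc-symmetric. By induction $f|_{X\cap Y}$
extends to $M$. Subtracting this extension we may suppose that $f=0$ on $X\cap Y$.

Embedded resolution of singularities (\cite[\S13]{BM97}, \cite{Wl}) gives a proper map of
manifolds $\sigma:M'\to M$ with the following properties. Over each relatively compact
open set it is a finite composite of blowings-up with smooth centers lying over $Y$. The
strict transform $Z'$ of $Z$ is a closed submanifold, and
$Z'\setminus Y'=\sigma\inv(Z\setminus Y)$, where $Y'=\sigma\inv(Y)$. (We discard the
components of $Z'$ of dimension $<k$, which lie in $Y'$.) Let $X'$ be the interior of
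$\sigma\inv(X)\cap Z'$ in $Z'$. By Remark \ref{basic} it is a union of components of $Z'$,
and by the choice of $Y$ we have $X'\setminus Y'=\sigma\inv(X\setminus Y)$.

By Remark \ref{smoothrem}, $f\circ\sigma|_{X'}$ has an arc-analytic extension
$G:M'\to\R$. Note that $G=0$ on $X'\cap Y'$. Let $a,b\ge0$ be analytic functions on $M'$
with zero sets $Y'$ and $X'$ respectively. Define
$$
F=\Bigl(\frac{a}{a+b}\,G\Bigr)\circ\sigma\inv\quad\text{on }M\setminus Y,
\qquad F=0\quad\text{on }Y .
$$
Then $F|_X=f$. An arc $\gamma$ not contained in $Y$ lifts to an arc $\gamma'$ in $M'$.
Along $\gamma'$ the quotient $a/(a+b)$ is meromorphic and bounded, so it extends to an
analytic function $\chi(t)$. If $\gamma'(t)\in Y'\setminus X'$ then $\chi(t)=0$, and if
$\gamma'(t)\in Y'\cap X'$ then $G(\gamma'(t))=0$. So the equality
$F\circ\gamma=\chi\cdot(G\circ\gamma')$ holds for all $t$, and $F$ is arc-analytic.

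If $f$ is continuous then so is $G$. Then $aG/(a+b)$ tends to $0$ at each point of $Y'$,
and $F$ is continuous because $\sigma$ is proper. If $f$ is subanalytic then $G$ is
continuous and subanalytic, and so is $F$, again by properness.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{secmain}

Clearly (ii) implies (i). To see that (iii) implies (i) we argue as in
\cite[Theorem 3.2]{AACV}. Embed $M$ in $\R^N$, and suppose that an arc $\gamma$ passes
through a point $p\notin X$ while $\gamma\inv(X)$ has an interior point. Let $F$ be an
arc-analytic extension of the function $|x-p|^{-2}$ from $X$. Then
$|\gamma-p|^2\cdot(F\circ\gamma)$ equals $1$ on an interval, hence everywhere. This is
impossible at a point where $\gamma=p$.

Now let $X$ be arc-symmetric. We may assume that $M$ is connected and $X\ne M$, so that
$X$ is nowhere dense by Remark \ref{basic}. Let $f:X\to\R$ be arc-analytic. Choose a
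stratification $\St$ compatible with $X$. If $f$ is subanalytic, choose it so that $f$ is
analytic on each stratum contained in $X$. Let $\pi:\wM\to M$ and $\I$ be given by Theorem
\ref{model}, and put $D=\pi\inv(X)$. As $\I$ is coherent, $D$ is the zero set of an
analytic function $g\ge0$ on $\wM$. Fix a continuous function $\omega:\wM\to(0,1]$ such
that $\{\omega\ge c\}$ is compact for every $c>0$.

\begin{lem}\label{descent}
Let $G:\wM\to\R$ be arc-analytic and equal to $f\circ\pi$ on $D$. Define $F=f$ on $X$ and
$F=G\circ\pi\inv$ on $M\setminus X$. Then $F$ is arc-analytic. If $G$ is continuous and
\begin{equation}\label{close}
|G-\bar f\circ\pi|\le\omega
\end{equation}
for a continuous extension $\bar f:M\to\R$ of $f$, then $F$ is continuous.
\end{lem}

\begin{proof}
We have $F\circ\pi=G$. An arc $\gamma$ in $M$ either lies in $X$, and then
$F\circ\gamma=f\circ\gamma$, or it has a lift $\tilde\gamma$, and then
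$F\circ\gamma=G\circ\tilde\gamma$. So $F$ is arc-analytic.

For continuity it suffices to consider a sequence $x_i\in M\setminus X$ tending to
$x\in X$, and to find a subsequence along which $F(x_i)\to f(x)$. Put $a_i=\pi\inv(x_i)$.
If a subsequence of $(a_i)$ converges to $a\in\wM$, then $\pi(a)=x$, and along it
$F(x_i)=G(a_i)\to G(a)=f(x)$. Otherwise $\omega(a_i)\to0$, and \eqref{close} gives
$F(x_i)-\bar f(x_i)\to0$.
\end{proof}

To prove (ii) take $f=0$, $\bar f=0$ and $G=bg$, where $b$ is an analytic function on
$\wM$ with $0<b<\omega/(1+g)$. The function $F$ of Lemma \ref{descent} is continuous and
arc-analytic. It vanishes on $X$, and it is positive and analytic on $M\setminus X$.

We turn to (iii). The function $f\circ\pi$ is arc-analytic on the C-analytic set $D$. By
Theorem \ref{global} it has an arc-analytic extension $G_0$ to $\wM$, continuous if $f$ is
continuous. Lemma \ref{descent} with $G=G_0$ gives (iii).

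If $f$ is subanalytic then $G_0$ can be chosen analytic. Indeed, let $a\in D$ and let $T$
be the stratum containing $\pi(a)$. Extend $f|_T$ to an analytic germ $\tilde f$ on $M$ at
$\pi(a)$. By (2) of Theorem \ref{model}, the class of $\tilde f\circ\pi$ modulo $\I_a$
does not depend on this extension, and the points of $D$ near $a$ are mapped into $T$. So
these classes form a global section of $\Oo_{\wM}/\I$. By Theorem B it is the image of an
analytic function $G_0$.

It remains to achieve \eqref{close} when $f$ is continuous. Let $\bar f$ be any continuous
extension of $f$. The continuous function $v=\bar f\circ\pi-G_0$ vanishes on $D$. Hence
$$
v'=\sign(v)\,\max\{|v|-\omega/2,\,0\}
$$
vanishes on a neighborhood of $D$, and $v'/g$ extends by zero to a continuous function on
$\wM$. Choose an analytic $b$ with $|b-v'/g|<\omega/(2+2g)$ and put $G=G_0+bg$. Then
$G=f\circ\pi$ on $D$, and
$$
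|G-\bar f\circ\pi|=|bg-v|\le|bg-v'|+|v'-v|\le\omega .
$$
By Lemma \ref{descent} the corresponding extension $F$ is continuous and arc-analytic. If
$G_0$ is analytic then so is $G$, and $F$ is analytic on $M\setminus X$. \qed

\section{The surface of Example \ref{horn}.}\label{secexample}

As in \cite{A2}, the obstruction comes from a short arc whose continuation is dense in a
hypersurface. The umbrella attached along such an arc is also used there, in the proof of
Proposition 3.1. We place it on an exceptional divisor and keep track of the order of
vanishing along that divisor.

We need the following facts. Let $G$ be a subanalytic arc-analytic function on a
neighborhood of the closure of a bounded open box $\Omega\subset\R^n$. The set $S(G)$ of
points of $\Omega$ at which $G$ is not analytic is closed, subanalytic and of dimension
$\le n-2$ \cite{BM90}, and it is arc-symmetric \cite[Theorem 3.1]{KP}. For each vector
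$v$, each $m$, and each arc $\Gamma$ in $\Omega$, the directional derivative
$(\partial_v^mG)\circ\Gamma$ agrees with a meromorphic function outside a discrete set
\cite[Proposition 3.2]{KP}.

Let $\pi_0$ be the blowing-up of $0\in\R^3$ and let $E$ be its exceptional divisor. We use
the chart $\pi_0(a,b,z)=(az,bz,z)$. Then $\pi_0\inv(X)=E\cup Y$, where
$$
Y=\{(\sin u,\ \sin(\sqrt2\,u)+vz,\ z);\ u^2+v^2+z^2=1\}
$$
is a compact subset of $\{|a|<1\}$. On this open set $u=\arcsin a$,
$w=b-\sin(\sqrt2\,u)$ and $z$ are coordinates, and $E\cup Y$ is given by
$$
z\,\bigl(w^2-z^2(1-u^2-z^2)\bigr)=0 .
$$
So $E\cup Y$ is a real analytic set and $Y\setminus E$ is nonsingular. Since all arcs lift
by $\pi_0$, the set $X$ is arc-symmetric. The arc
$$
\Gamma(u)=(\sin u,\ \sin(\sqrt2\,u),\ 0),\qquad u\in\R,
$$
is dense in the square $[-1,1]^2\times\{0\}$. For $|u|<1$ the point $\Gamma(u)$ is in the
closure of $Y\setminus E$.

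Let $F$ be subanalytic and arc-analytic on a ball centered at $0$, and suppose that $F$
vanishes on $X$ but not identically. Then $F$ does not vanish on any nonempty open set.
Consider $G=F\circ\pi_0$ on $\Omega=(-2,2)^2\times(-\delta,\delta)$, with $\delta$ small.
Since $\dim S(G)\le1$, the set $Q=\bigl((-1,1)^2\times\{0\}\bigr)\setminus S(G)$ is open
and dense in the square. In particular $\Gamma$ is not contained in $S(G)$, so
$\Gamma\inv(S(G))$ is discrete.

Let $m$ be the least integer such that $h=\frac1{m!}\partial_z^mG$ is not identically zero
on $Q$. Near each point of $Q$ we can write $G=z^mG_1$, where $G_1$ is analytic and equals
$h$ on $E$. The function $G_1$ vanishes on $Y\setminus E$. Hence $h(\Gamma(u))=0$ for all
but finitely many $u\in(-1,1)$. As $h\circ\Gamma$ agrees with a meromorphic function off a
discrete set, it vanishes off a discrete subset of $\R$. Thus $h$ vanishes on a dense
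subset of $Q$, and by continuity on all of $Q$. This contradicts the choice of $m$.

Finally, on $X\setminus\{0\}$ we have $z\ne0$ and $|x/z|\le\sin1<1$. So $x/z$ extends
analytically along each nonconstant arc in $X$, and the function $f=z\sqrt{1-(x/z)^2}$,
$f(0)=0$, is subanalytic and arc-analytic on $X$. If $F$ were a subanalytic arc-analytic
extension of $f$ near $0$, then $F^2+x^2-z^2$ would vanish on $X$, and hence identically.
This is false on the $x$-axis. \qed

\begin{thebibliography}{99}

\bibitem{A1} J. Adamus, \emph{Globally subanalytic arc-symmetric sets}, Math. Ann.
\textbf{395} (2026), Paper No. 5.

\bibitem{A2} J. Adamus, \emph{Arc-analytic defining functions and Krull dimension of
globally subanalytic arc-symmetric sets}, arXiv:2612.23795.

\bibitem{AACV} J. Adamus, M. R. Aharonian, S. Coverdale, J. Visscher, \emph{Arc-analytic
functions on locally closed semialgebraic sets}, arXiv:2609.16638.

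\bibitem{AS1} J. Adamus, H. Seyedinejad, \emph{A proof of Kurdyka's conjecture on
arc-analytic functions}, Math. Ann. \textbf{369} (2017), 387--395.

\bibitem{AS2} J. Adamus, H. Seyedinejad, \emph{Extensions of arc-analytic functions},
Math. Ann. \textbf{371} (2018), 685--693.

\bibitem{Ar} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math.
\textbf{5} (1968), 277--291.

\bibitem{BM88} E. Bierstone, P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ.
Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BM90} E. Bierstone, P. D. Milman, \emph{Arc-analytic functions}, Invent. Math.
\textbf{101} (1990), 411--424.

\bibitem{BM97} E. Bierstone, P. D. Milman, \emph{Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math.
\textbf{128} (1997), 207--302.

\bibitem{BMP} E. Bierstone, P. D. Milman, A. Parusi\'nski, \emph{A function which is
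arc-analytic but not continuous}, Proc. Amer. Math. Soc. \textbf{113} (1991), 419--423.

\bibitem{Bl} Z. B\l ocki, \emph{Singular sets of separately analytic functions}, Ann.
Polon. Math. \textbf{56} (1992), 219--225.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer,
1990.

\bibitem{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es
analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker, \emph{The elementary theory of
restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994),
183--205.

\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal
structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-principle}, Grad.
Stud. Math. \textbf{48}, Amer. Math. Soc., 2002.

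\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic
manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Hi} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc.
\textbf{93} (1959), 242--276.

\bibitem{Ki} R. C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of
Math. \textbf{89} (1969), 575--582.

\bibitem{KN} J. Koll\'ar, K. Nowak, \emph{Continuous rational functions on real and
$p$-adic varieties}, Math. Z. \textbf{279} (2015), 85--97.

\bibitem{K88} K. Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs},
Math. Ann. \textbf{282} (1988), 445--462.

\bibitem{K94} K. Kurdyka, \emph{An arc-analytic function with nondiscrete singular set},
Ann. Polon. Math. \textbf{59} (1994), 251--254.

\bibitem{KP} K. Kurdyka, A. Parusi\'nski, \emph{On the non-analyticity locus of an
arc-analytic function}, J. Algebraic Geom. \textbf{21} (2012), 61--75; arXiv:0903.2368.

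\bibitem{Ma} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc.
\textbf{49} (2012), 475--506.

\bibitem{Si} J. Siciak, \emph{Singular sets of separately analytic functions}, Colloq.
Math. \textbf{60/61} (1990), 281--290.

\bibitem{WB} H. Whitney, F. Bruhat, \emph{Quelques propri\'et\'es fondamentales des
ensembles analytiques-r\'eels}, Comment. Math. Helv. \textbf{33} (1959), 132--160.

\bibitem{Wl} J. W\l odarczyk, \emph{Resolution of singularities of analytic spaces},
Proceedings of G\"okova Geometry-Topology Conference 2008, G\"okova, 2009, 31--63.

\end{thebibliography}

\end{document}
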